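\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EU}{\mathbb{E}^{U}}
\newcommand{\EF}{\mathbb{E}^{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}[1]{\langle #1\rangle}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A short proof of the order $n^{-1}$ bounds for the chi-square approximation of the power divergence statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
Gaunt gave two explicit bounds of order $n^{-1}$, for smooth test functions, on the chi-square approximation of the power divergence statistic with $n$ trials, $r$ cells and index $\lambda>-1$. His proof rests on a long earlier analysis of Pearson's statistic through the multivariate normal Stein equation. We give a short one-dimensional proof, Pearson's case included, based on removing a single trial. The resulting bound saves a factor of $r$ and a derivative of the test function. It yields both of Gaunt's bounds with their stated constants, with one necessary exception: for two cells, an expected count below $3$ and $\lambda$ close to $-1$, the second bound can fail. We give the sharp correction to the constant responsible.
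\end{abstract}

\noindent{\bf AMS 2010 Subject Classification:} Primary 60F05; 62E17

\section{Introduction}

Suppose that each of $n$ independent trials falls into one of $r\geq2$ cells, with positive probabilities $p_1,\ldots,p_r$. Let $U_j$ be the number of trials in cell $j$, and let $m_j=np_j$ be its mean. The \emph{power divergence statistic} of Cressie and Read \cite{cr84} with index $\lambda>-1$ is
\begin{equation}\label{pd}
T_\lambda=\frac{2}{\lambda(\lambda+1)}\sum_{j=1}^r\bigg(\frac{U_j^{\lambda+1}}{m_j^\lambda}-U_j\bigg).
\end{equation}
At $\lambda=0$ it is defined by continuity and is the likelihood ratio statistic. At $\lambda=1$ it is Pearson's statistic $W=\sum_{j=1}^r(U_j-m_j)^2/m_j$.

All these statistics have the $\chi^2_{(r-1)}$ limit as $n\to\infty$. Kolmogorov distance rates, without explicit constants, are given in \cite{gu03,yarnold} for Pearson's statistic and in \cite{ulyanov} for general $\lambda$. Gaunt, Pickett and Reinert \cite{gpr} used Stein's method to prove an explicit $O(n^{-1})$ bound for Pearson's statistic and smooth test functions, and Gaunt \cite{gaunt} extended it to all $\lambda>-1$. For $r=2$, Gaunt and Sutcliffe \cite{gs} later obtained much smaller constants by using the special structure of that case.

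We now record the main theorem of \cite{gaunt}, which is Theorem 2.2 there. Write $\|\cdot\|$ for the supremum norm and $\chi^2_{(d)}h$ for the mean of $h$ under the $\chi^2_{(d)}$ law. Let $C_b^{1,k}(\mathbb{R}^+)$ consist of the functions on $[0,\infty)$ with bounded derivatives of orders $1,\ldots,k$, and let $C_b^k(\mathbb{R}^+)$ consist of its bounded members. Put
\[
p_*=\min_{1\leq j\leq r}p_j,\qquad \eps=\sum_{j=1}^r\frac1{np_j},\qquad \kappa=|(\lambda-1)(\lambda-2)|.
\]
The hypotheses of the theorem are
\begin{equation}\label{hyp}
\lambda>-1,\qquad np_*\geq r,\qquad np_*\geq2(\lambda-3)^2\ \text{ if }\lambda\geq3.
\end{equation}
It asserts that, for $h\in C_b^5(\mathbb{R}^+)$,
\begin{align}
|\E[h(T_\lambda)]-\chi^2_{(r-1)}h|&\leq\frac{4r\eps}{r+1}\big\{19\|h\|+366\|h'\|+2016\|h''\|+5264\|h^{(3)}\|\nonumber\\
&\qquad+106\,965\|h^{(4)}\|+302\,922\|h^{(5)}\|\big\}+\eps A_\lambda(h),\label{G1}
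\end{align}
and that, for $h\in C_b^{1,5}(\mathbb{R}^+)$,
\begin{align}
|\E[h(T_\lambda)]-\chi^2_{(r-1)}h|&\leq\frac{r\eps}{\sqrt{r+1}}\big\{122\|h'\|+1970\|h''\|+6943\|h^{(3)}\|\nonumber\\
&\qquad+12\,731\|h^{(4)}\|+643\,710\|h^{(5)}\|\big\}+\eps A_\lambda(h),\label{G2}
\end{align}
where
\begin{align}
A_\lambda(h)&=|\lambda-1|r\big\{2\|h'\|+202\|h''\|+819\|h^{(3)}\|+100\,974\|h^{(4)}\|\big\}\nonumber\\
&\qquad+\frac{19}{9}(\lambda-1)^2\|h''\|+\frac{\kappa(12\lambda+13)}{6(\lambda+1)}\|h'\|.\label{A}
\end{align}

The proof in \cite{gaunt} writes $T_\lambda$ as $W+\frac{\lambda-1}{3}V$ plus a remainder, where $V$ is cubic in the centred counts. Its two hard estimates are imported from \cite{gpr}: the bound for Pearson's statistic, and a bound for $\E[Vh'(W)]$. In \cite{gpr} they are obtained by passing to the $r$-dimensional normal Stein operator, expanding in partial derivatives, and then solving a second, multivariate Stein equation with an unbounded test function. The proof in \cite{gaunt} also needs a computation of mixed sixth moments of the counts, and a case analysis of the Taylor remainder by power series.

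In this paper we keep Gaunt's decomposition of $T_\lambda$ and replace the rest of the argument. Both hard estimates follow from removing the last trial and conditioning in two ways, on the other trials and on the final counts. Every expansion is in one real variable, and the multivariate Stein equation gives way to the equation $G-2G'=F$. The mixed moments are not needed, because the relevant covariances are non-positive. The Taylor remainder is handled by one integral formula. The only result we quote is Luk's classical bound \cite{luk} on the solution of the chi-square Stein equation, which the earlier proof also uses.

Several of the ideas have earlier sources. Removing one summand is a standard device in Stein's method \cite{chen}. The use of a second equation to gain a factor $n^{-1/2}$ on odd terms comes from the symmetry argument of \cite{gpr}, and $G-2G'=F$ is what the univariate normal Stein equation becomes, up to sign, for the test function $s\mapsto sF(s^2)$. The sign of the covariances is a simple case of the negative association of multinomial counts \cite{jp83}. For $\lambda\geq3$ we control powers of a binomial variable through its moment generating function, as in Ahle's bound \cite{ahle}, which \cite{gaunt} uses at the same point.

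Section \ref{sec2} states our bounds and their consequences for (\ref{G1}) and (\ref{G2}). Section \ref{sec3} contains the lemmas, of which Lemma \ref{lemodd} is the central one. Section \ref{sec4} completes the proofs.

\section{Main results}\label{sec2}

We start with Pearson's statistic.

\begin{theorem}\label{thmP}
Let $r\geq2$ and $np_*\geq2$. Then, for $h\in C_b^{1,4}(\mathbb{R}^+)$,
\[
|\E[h(W)]-\chi^2_{(r-1)}h|\leq\eps\big\{75\|h''\|+483\|h^{(3)}\|+244\|h^{(4)}\|\big\}.
\]
\end{theorem}

When $\lambda$ is close to $-1$, empty cells make a large contribution to $T_\lambda$. We measure it by
\[
\theta=\frac1\eps\sum_{j=1}^r m_j(1-p_j)^n.
\]
We have $\theta\leq\max_jm_j^2\e^{-m_j}$, and $m^2\e^{-m}$ increases up to $m=2$ and then decreases. Hence
\begin{equation}\label{theta}
\theta\leq4\e^{-2}<0.542\quad\text{always},\qquad\theta\leq9\e^{-3}<\tfrac12\quad\text{if }np_*\geq3.
\end{equation}

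\begin{theorem}\label{thmT}
Let $\lambda>-1$, $r\geq2$ and $np_*\geq2$. When $\lambda\geq3$, assume further that $np_*\geq2(\lambda-3)^2$. Then, for $h\in C_b^{1,4}(\mathbb{R}^+)$,
\begin{align}
|\E[h(T_\lambda)]-\chi^2_{(r-1)}h|&\leq\eps\bigg\{70\|h'\|+75\|h''\|+483\|h^{(3)}\|+244\|h^{(4)}\|\nonumber\\
&\qquad+|\lambda-1|\big(2\|h'\|+159\|h''\|\big)+\frac{14}{9}(\lambda-1)^2\|h''\|\nonumber\\
&\qquad+\kappa\bigg(1+\frac{\theta}{3(\lambda+1)}\bigg)\|h'\|\bigg\}.\label{main}
\end{align}
\end{theorem}

Gaunt's theorem follows by comparing coefficients.

\begin{corollary}\label{cor}
Assume (\ref{hyp}).
\begin{itemize}
\item[(i)] The bound (\ref{G1}) holds for all $h\in C_b^5(\mathbb{R}^+)$.
\item[(ii)] The bound (\ref{G2}) holds for all $h\in C_b^{1,5}(\mathbb{R}^+)$ if $\theta\leq1/2$ or $\lambda\geq-0.98$. In particular, it holds whenever $np_*\geq3$, and so whenever $r\geq3$.
\item[(iii)] In every case, (\ref{G2}) holds if the number $13$ in (\ref{A}) is replaced by $12+8\e^{-2}<13.09$.
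\end{itemize}
\end{corollary}

\begin{remark}[The correction in part (iii) is necessary and sharp]
In the representation (\ref{phi}) below, each cell contributes a non-negative amount to $T_\lambda$, and cell $j$ contributes $2m_j/(\lambda+1)$ when it is empty. So for $h(w)=w$ the left-hand side of (\ref{G2}) is at least
\[
\frac{2\theta\eps}{\lambda+1}-(r-1).
\]
With a constant $a$ in place of $13$, the right-hand side is $(a-12)\eps/(\lambda+1)+O(1)$ as $\lambda\downarrow-1$. Thus (\ref{G2}), as stated, fails for $\lambda$ near $-1$ whenever $\theta>1/2$. For example, if $n=100$, $(p_1,p_2)=(0.02,0.98)$ and $\lambda=-0.9999$, then the left-hand side exceeds $5300$ and the right-hand side is below $5200$. For $r=2$ and $p_1=2/n$ we have $\theta\to4\e^{-2}$ as $n\to\infty$, so no constant below $12+8\e^{-2}$ works in general. The discrepancy comes from a factor of $2$ lost in \cite{gaunt} when the term $R_1$ is bounded for $\lambda\in(-1,3)\setminus\{0\}$.
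\end{remark}

\begin{remark}[Dependence on the number of cells]
For $\lambda$ bounded away from $-1$, the bound (\ref{main}) is of order $(1+\lambda^2)\eps$, without the factor $r$ that appears in (\ref{A}). This is the dependence on the parameters conjectured in \cite[Remark 2.7]{gaunt}. For equiprobable cells and fixed $\lambda\neq1$, the bound (\ref{main}) is of order $r^2/n$, while (\ref{G1}) and (\ref{G2}) are of order $r^3/n$. Theorem \ref{thmP} does not supersede the bound of \cite{gpr} itself, whose prefactor $(\sum_jp_j^{-1/2})^2/((r+1)n)$ can be much smaller than $\eps$ when the $p_j$ are far from uniform. That refinement is not retained in (\ref{G1}) or (\ref{G2}).
\end{remark}

\section{Preliminary lemmas}\label{sec3}

From now on $np_*\geq2$. Put $d=r-1$ and $\xi_j=(U_j-m_j)/m_j$, so that $\sum_jp_j\xi_j=0$. We work with the three sums
\[
L=\sum_{j=1}^r\xi_j,\qquad W=\sum_{j=1}^rm_j\xi_j^2,\qquad V=\sum_{j=1}^rm_j\xi_j^3.
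\]

\begin{lemma}\label{lemmom}
Let $Z$ be a centred $\mathrm{Bin}(N,p)$ variable, and let $m\geq\max\{Np,2\}$. Then
\begin{equation}\label{mom}
\E[Z^2]\leq m,\qquad|\E[Z^3]|\leq m,\qquad\E[Z^4]\leq\tfrac72m^2,\qquad\E[Z^6]\leq28m^3.
\end{equation}
Moreover, $|\E[V]|\leq\eps$ and $\mathrm{Var}(V)\leq28\eps$.
\end{lemma}

\begin{proof}
Write $Z$ as a sum of $N$ independent centred indicators, whose moments of order at least two are at most $p$ in modulus. Expanding the powers bounds the four moments by $m$, $m$, $3m^2+m$ and $15m^3+25m^2+m$. This gives (\ref{mom}), and hence $|\E[V]|\leq\eps$.

Let $j\neq k$. Given $U_j$, the count $U_k$ is binomial with $n-U_j$ trials and a fixed success probability, so $\E[\xi_k^3\mid U_j]$ is a non-increasing function of $U_j$. Since $\xi_j^3$ is an increasing function of $U_j$, we have $\mathrm{Cov}(\xi_j^3,\xi_k^3)\leq0$. Therefore $\mathrm{Var}(V)\leq\sum_jm_j^2\E[\xi_j^6]\leq28\eps$.
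\end{proof}

We now remove the last trial. Let $J$ be its cell, and put
\[
\eta_j=\xi_j-\frac{\mathbf{1}(J=j)-p_j}{m_j},\qquad W_0=\sum_{j=1}^rm_j\eta_j^2.
\]
Thus $m_j\eta_j$ is the centred count of cell $j$ in the first $n-1$ trials, and $\sum_jp_j\eta_j=0$. Let
\[
X=\xi_J,\qquad Y=\eta_J,\qquad B=X-Y=\frac{1-p_J}{m_J},\qquad D=X+Y.
\]
Then
\begin{equation}\label{incr}
W-W_0=\sum_{j=1}^r\big(\mathbf{1}(J=j)-p_j\big)(\xi_j+\eta_j)=D.
\end{equation}
Write $\EF$ for conditional expectation given the first $n-1$ trials. As $J$ is independent of them,
\begin{equation}\label{past}
\EF[Y]=0,\qquad n\EF[B]=d,\qquad n\EF[Y^2]=W_0.
\end{equation}

Error terms will be measured by the single variable $M=\big(\frac32(Y^2+B)\big)^{1/2}$, which satisfies
\begin{equation}\label{M}
|X|,|Y|\leq M,\qquad|D|\leq2M,\qquad0\leq B\leq M^2,\qquad n\E[M^4]\leq15\eps.
\end{equation}
Indeed, $B\leq\frac12$, so $X^2=(Y+B)^2\leq(1+B)(Y^2+B)\leq M^2$. For the last inequality, condition on $J$ and use (\ref{mom}) to get $n\E[(Y^2+B)^2]\leq\sum_jm_j(\frac72+2+1)m_j^{-2}=\frac{13}{2}\eps$.

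Write $\EU$ for conditional expectation given $U_1,\ldots,U_r$. The symbol $\err{c}$ stands for a random variable whose absolute value has mean at most $c\eps$; it may change from one occurrence to the next.

\begin{lemma}\label{lemcond}
We have
\begin{gather*}
n\EU[X]=W,\qquad n\EU[X^2]=W+V,\qquad n\EU[B]=d+L,\\
n\EU[BX]=L+\err{1},\qquad n\EU[B^2]=\err{1},\qquad n\EU[XY^2]=V+\err{34},\qquad\EU[D]=\err{1}.
\end{gather*}
\end{lemma}

\begin{proof}
The trials are exchangeable, so given the counts, $J=j$ with probability $U_j/n=m_j(1+\xi_j)/n$. Hence
\[
n\EU[X^k]=\sum_{j=1}^rm_j(\xi_j^k+\xi_j^{k+1}),\qquad n\EU[BX^k]=\sum_{j=1}^r(1-p_j)(\xi_j^k+\xi_j^{k+1}).
\]
Together with $\sum_jp_j\xi_j=0$ and (\ref{mom}), these give the first four formulas, and also $n\EU[X^3]=V+\err{7/2}$. The fifth formula holds because $n\E[B^2]=\sum_j(1-p_j)^2/m_j\leq\eps$. For the sixth, note that $XY^2=X^3-BXD$ and $|BXD|\leq2M^4$. Finally, $D=2X-B$, and both $\EU[X]$ and $\EU[B]$ are non-negative with mean $d/n$. So $\E|\EU[D]|\leq3d/n\leq r^2/n\leq\eps$, where the last step is the Cauchy--Schwarz inequality.
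\end{proof}

The sums $L$ and $V$ can be of size $\sqrt\eps$. The next lemma shows that their expectations against a smooth function of $W$ are only of size $\eps$. This is the reason for the rate $n^{-1}$.

\begin{lemma}\label{lemodd}
Let $F:[0,\infty)\to\mathbb{R}$ be bounded and $K$-Lipschitz. Then
\[
|\E[LF(W)]|\leq137K\eps,\qquad|\E[VF(W)]|\leq(4\|F\|+477K)\eps.
\]
\end{lemma}

\begin{proof}
The function $G(w)=\int_0^\infty F(w+2t)\e^{-t}\,\mathrm{d}t$ solves $G-2G'=F$. It satisfies $\|G\|\leq\|F\|$ and is $K$-Lipschitz, so $G'=(G-F)/2$ is $K$-Lipschitz as well. Since $W-W_0=D=2Y+B$ and $X=Y+B$, we get from (\ref{M}) that
\begin{align}
|G(W)-G(W_0)-2YG'(W_0)|&\leq K(B+D^2/2)\leq3KM^2,\label{t1}\\
|XG'(W)-YG'(W_0)|&\leq K(B+|YD|)\leq3KM^2.\label{t2}
\end{align}
Let $\Psi$ be either $B$ or $Y^2$, so that $0\leq\Psi\leq M^2$, and put $\Psi_0=\Psi-\EF[\Psi]$. Because $\EF[\Psi_0]=\EF[Y]=0$,
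\[
\E\big[\Psi_0\{G(W_0)+2YG'(W_0)\}\big]=2\E[\Psi YG'(W_0)].
\]
Apply (\ref{t1}) on the left and (\ref{t2}) on the right. As $\E[\Psi_0^2]\leq\E[\Psi^2]\leq\E[M^4]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
\big|\E[n\Psi_0G(W)]-2\E[n\Psi XG'(W)]\big|\leq(3+6)Kn\E[M^4]\leq135K\eps.
\end{equation}
It remains to condition on the counts, using (\ref{past}) and Lemma \ref{lemcond}.

For $\Psi=B$ we have $n\EU[\Psi_0]=L$ and $n\EU[\Psi X]=L+\err{1}$. Since $G-2G'=F$, (\ref{key}) gives the first bound.

For $\Psi=Y^2$ we have $n\Psi_0=n(X-B)^2-W+D$. So $n\EU[\Psi_0]=V-2L+\err{4}$, while $n\EU[\Psi X]=V+\err{34}$. Now (\ref{key}) gives
\[
|\E[VF(W)]|\leq2|\E[LG(W)]|+4\|F\|\eps+(135+68)K\eps.
\]
The first bound, applied to $G$, shows that $2|\E[LG(W)]|\leq274K\eps$.
\end{proof}

Next we compare $T_\lambda$ with its cubic approximation.

\begin{lemma}\label{lemR}
Under the assumptions of Theorem \ref{thmT}, the remainder $R=T_\lambda-W-\frac{\lambda-1}{3}V$ satisfies
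\[
\E|R|\leq\eps\bigg\{70+\kappa\bigg(1+\frac{\theta}{3(\lambda+1)}\bigg)\bigg\}.
\]
\end{lemma}

\begin{proof}
Since $\sum_jm_j\xi_j=0$, we can write (\ref{pd}) as
\begin{equation}\label{phi}
T_\lambda=\sum_{j=1}^rm_j\varphi(\xi_j),\qquad\varphi(z)=\frac{2\{(1+z)^{\lambda+1}-1-(\lambda+1)z\}}{\lambda(\lambda+1)},
\end{equation}
with $\varphi(z)=2\{(1+z)\log(1+z)-z\}$ for $\lambda=0$. In all cases $\varphi(0)=\varphi'(0)=0$ and $\varphi''(z)=2(1+z)^{\lambda-1}$. By Taylor's formula, which extends to $z=-1$ by continuity,
\[
\Big|\varphi(z)-z^2-\frac{\lambda-1}{3}z^3\Big|=\frac\kappa3z^4I(z),\qquad I(z)=\int_0^1(1-t)^3(1+tz)^{\lambda-3}\,\mathrm{d}t.
\]
Thus $\E|R|\leq\frac\kappa3\sum_jm_j\E[\xi_j^4I(\xi_j)]$. We bound one summand and drop the index $j$.

Suppose that $\lambda<3$, so that $\kappa\leq6$. If $U=0$, then $\xi=-1$ and $I(\xi)=1/(\lambda+1)$. If $U\geq1$, then $I(\xi)\leq2+m\xi^2$. This is clear for $\xi\geq0$. For $\xi<0$ we use $1-t\leq1+t\xi$ and $1+\xi\geq1/m$ to bound the integrand by
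\[
(1+t\xi)^\lambda\leq\frac1{1+\xi}=1-\xi+\frac{\xi^2}{1+\xi}\leq2+m\xi^2.
\]
By (\ref{mom}), $m\E[\xi^4I(\xi)]\leq35/m+m(1-p)^n/(\lambda+1)$. Summing over the cells gives $\E|R|\leq70\eps+\kappa\theta\eps/(3(\lambda+1))$.

Suppose that $s=\lambda-3\geq0$. By convexity, $(1+t\xi)^s\leq\e^{ts\xi}\leq1-t+t\e^{s\xi}$, so $I(\xi)\leq\frac15+\frac1{20}\e^{s\xi}$. The assumptions $m\geq2s^2$ and $m\geq2$ give $u:=3s/m\leq3/2$, and so $\e^u-1-u\leq u^2$. Hence
\[
\E[\e^{3s\xi}]=\E[\e^{u(U-m)}]\leq\exp\{m(\e^u-1-u)\}\leq\e^{9s^2/m}\leq\e^{9/2}.
\]
H\"older's inequality and (\ref{mom}) now give $m\E[\xi^4I(\xi)]\leq\big(\frac7{10}+\frac1{20}28^{2/3}\e^{3/2}\big)/m\leq3/m$. So $\E|R|\leq\kappa\eps$.
\end{proof}

The last lemma is the one quoted result. It is stated in \cite[Section 1]{gpr}, for a wider class of test functions, in terms of a function $f$ with $f'=2g$.

\begin{lemma}[H.\ M.\ Luk \cite{luk}]\label{lemluk}
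Let $d\geq1$ and $h\in C_b^{1,4}(\mathbb{R}^+)$. The Stein equation
\begin{equation}\label{stein}
2wg'(w)+(d-w)g(w)=h(w)-\chi^2_{(d)}h,\qquad w>0,
\end{equation}
has a solution with $\|g^{(k-1)}\|\leq\|h^{(k)}\|/k$ for $k=1,2,3,4$.
\end{lemma}

The functions $g$, $g'$ and $g''$ are Lipschitz, so they extend continuously to $w=0$, and (\ref{stein}) holds there too.

\section{Proofs of main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmP}]
Take $g$ from Lemma \ref{lemluk}. By (\ref{past}), $\E[Yg(W_0)]=0$. We expand $g(W_0)=g(W-D)$ about $W$ and use $|YD^3|\leq8M^4$ to obtain
\begin{equation}\label{exp}
n\Big|\E\big[Yg(W)-YDg'(W)+\tfrac12YD^2g''(W)\big]\Big|\leq\tfrac86n\E[M^4]\,\|g^{(3)}\|\leq20\eps\|g^{(3)}\|.
\end{equation}
Now
\[
Y=X-B,\qquad YD=2X^2-3BX+B^2,\qquad\tfrac12YD^2=2XY^2+\tfrac12YB^2,
\]
and $|Y|B^2\leq|Y|B^{3/2}\leq M^4$. So Lemma \ref{lemcond} gives
\begin{gather*}
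n\EU[Y]=W-d-L,\qquad n\EU[YD]=2W+2V-3L+\err{4},\\
n\EU[\tfrac12YD^2]=2V+\err{76}.
\end{gather*}
When these are substituted into (\ref{exp}), the terms $(W-d)g(W)-2Wg'(W)$ combine to $\chi^2_{(d)}h-h(W)$, by (\ref{stein}). Therefore
\begin{align*}
|\E[h(W)]-\chi^2_{(d)}h|&\leq|\E[L\,(3g'-g)(W)]|+2|\E[V\,(g''-g')(W)]|\\
&\qquad+\eps\big\{4\|g'\|+76\|g''\|+20\|g^{(3)}\|\big\}\\
&\leq\eps\big\{149\|g'\|+1449\|g''\|+974\|g^{(3)}\|\big\},
\end{align*}
where the second step is Lemma \ref{lemodd}. The derivative bounds of Lemma \ref{lemluk} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
Extend $h$ to the negative axis by its tangent line at $0$. This changes neither $\|h'\|$ nor the Lipschitz constant of $h'$. With $c=(\lambda-1)/3$ and $\bar V=V-\E[V]$, we have $T_\lambda=(W+c\bar V)+(R+c\E[V])$. We discard the second bracket by the mean value theorem and expand $h(W+c\bar V)$ about $W$:
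\[
|\E[h(T_\lambda)]-\E[h(W)]|\leq\|h'\|\big(\E|R|+|c\E[V]|\big)+|c\,\E[\bar Vh'(W)]|+\tfrac12c^2\|h''\|\mathrm{Var}(V).
\]
By Lemma \ref{lemmom}, and Lemma \ref{lemodd} with $F=h'$, the right-hand side is at most
\[
\|h'\|\,\E|R|+|c|\eps\big(6\|h'\|+477\|h''\|\big)+14c^2\eps\|h''\|.
\]
Inserting Lemma \ref{lemR} and adding the bound of Theorem \ref{thmP} gives (\ref{main}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thmT} applies, because $np_*\geq r\geq2$. The factors $4r/(r+1)$ and $r/\sqrt{r+1}$ exceed $1$, so each term of (\ref{main}) except the last is at most the corresponding term of (\ref{G1}), and of (\ref{G2}). For the last term, note that
\[
1+\frac{\theta}{3(\lambda+1)}\leq\frac{12\lambda+a}{6(\lambda+1)}\quad\text{if and only if}\quad2\theta\leq a-12+6(\lambda+1).
\]
By (\ref{theta}), this always holds for $a=12+8\e^{-2}$, and it holds for $a=13$ if $\theta\leq1/2$ or $\lambda\geq-0.98$. This proves (ii) and (iii), and it proves (i) when $np_*\geq3$. If $np_*<3$, then $\eps>1/3$. The right-hand side of (\ref{G1}) is then at least $2\|h\|$, so (i) holds trivially.
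\end{proof}

\end{document}
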